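\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Evolution algebras, homomorphism counts, and cancellation]{Evolution algebras,\\ homomorphism counts,\\ and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17D92, 05C76, 15A63}
\keywords{Evolution algebras, tensor products, cancellation, zero-divisors}

\begin{abstract}
A question recorded by Kaygorodov, Mart\'in Gonz\'alez and Viruel asks whether a non-degenerate real evolution algebra fails to cancel from tensor products exactly when all its indecomposable summands have balance greater than one. We show that the answer is no, already for a simple algebra of dimension two. We then prove that the answer is yes for every algebra with non-negative structure constants, whatever the signs in the other tensor factor. In particular, the evolution algebra of an irreducible Markov chain can be cancelled if and only if the chain is aperiodic.
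\end{abstract}

\maketitle

\section{Introduction}
Evolution algebras were introduced by Tian and Vojt\v{e}chovsk\'y \cite{TV,Tian} as an algebraic model for non-Mendelian inheritance and for Markov chains. Each of them can be presented by a weighted directed graph, and much of its structure can be read off from that graph; see \cite{EL1,EL2} and the survey \cite{KMV}. They are closed under tensor products \cite{CMMT}, which correspond to direct products of graphs. This article studies how far Lov\'asz's cancellation theory for graphs \cite{Lovasz2} carries over to the algebras.

\subsection*{Evolution algebras and their balance}
All algebras are real, finite-dimensional, and not necessarily associative. An {\em evolution algebra} is an algebra $A$ which admits a {\em natural basis}, that is, a basis $(e_i)$ with $e_ie_j=0$ for $i\neq j$. Its structure constants are defined by $e_i^2=\sum_j m_{ij}e_j$. The algebra is {\em non-degenerate} if all the $e_i^2$ are non-zero, and {\em perfect} if they are linearly independent. We call it {\em non-negative} if it has a natural basis in which $m_{ij}\geq 0$ for all $i,j$.

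The {\em graph} of a natural basis has an arrow $i\to j$ whenever $m_{ij}\neq 0$. If $A$ is non-degenerate, its indecomposable direct summands correspond to the connected components of this graph; see Lemma~\ref{lem:blocks}. A {\em walk} may traverse arrows in either direction, and its {\em net length} is the number of forward steps minus the number of backward steps. In a connected graph, the net lengths of the closed walks form a subgroup $b\bbZ$ of $\bbZ$, with $b\geq 0$. The integer $b$ is called the {\em balance}; see \cite{EL2}. In the non-degenerate case every component contains a directed cycle, so $b\geq 1$.

\begin{definition}
A non-degenerate evolution algebra $A$ is a {\em zero-divisor} if there are non-degenerate evolution algebras $B\not\simeq C$ such that $A\otimes B\simeq A\otimes C$.
\end{definition}

\subsection*{Motivating questions}
Lov\'asz \cite{Lovasz2} proved that a finite directed graph fails to cancel from direct products exactly when it maps to a disjoint union of directed cycles of prime length. The first question below is the algebraic counterpart of that theorem. It is posed as an open problem in \cite[\S2.2]{KMV}. The second one restricts it to the class of algebras which occur in probability and in genetics.

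\medbreak
{\em Question A:} \textit{Is a non-degenerate evolution algebra $A$ a zero-divisor if and only if each of its indecomposable direct summands has balance greater than one?}

{\em Question B:} \textit{Does this criterion hold when $A$ is non-negative?}
\medbreak

We settle both questions. The answer to the first is negative and the answer to the second is positive.

\subsection*{Zero-divisors of balance one}
Let $H$ and $N$ be the two-dimensional evolution algebras given by
\[
H:\ \ e_1^2=e_1+e_2,\ \ e_2^2=e_1-e_2\,;\qquad\quad
N:\ \ e_1^2=e_1-e_2,\ \ e_2^2=e_2-e_1\,.
\]
Each of them answers Question A in the negative.

\begin{theorem}\label{thm:counter}
The algebras $H$ and $N$ are non-degenerate, indecomposable, and of balance one in every natural basis. Both are zero-divisors. More precisely:
\begin{itemize}
\item[(i)] The algebra $H$ is simple, and there are non-isomorphic simple evolution algebras $B$ and $C$ of dimension four with $H\otimes B\simeq H\otimes C$.
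\item[(ii)] There are non-isomorphic simple evolution algebras $B$ and $C$ of dimension two, with strictly positive structure constants, such that $N\otimes B\simeq N\otimes C$.
\end{itemize}
\end{theorem}

Thus the criterion cannot be rescued by requiring all three algebras to be simple, nor by requiring $B$ and $C$ to be non-negative. Item (i) comes from the classical failure of Witt cancellation for symmetric bilinear forms over $\bbF_2$; see \cite{Albert}.

\subsection*{Cancellation}
A sign condition on the factor $A$ alone is enough to restore the criterion. The following result answers Question B.

\begin{theorem}\label{thm:cancel}
Let $A$ be a non-degenerate evolution algebra, equipped with a natural basis whose structure constants are non-negative. Then $A$ is a zero-divisor if and only if each of its indecomposable direct summands has balance greater than one.
\end{theorem}

The algebras $B$ and $C$ are allowed here to have structure constants of both signs, and none of the three algebras needs to be perfect. The ``if'' part is Lov\'asz's construction with cycles, which we include for completeness. The new content is the ``only if'' part.

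For that part we adapt Lov\'asz's method of counting homomorphisms \cite{Lovasz1,Lovasz2}. Two features of algebras have no analogue for graphs. First, natural bases can move in continuous families, so an isomorphism of algebras need not induce an isomorphism of graphs. Second, the counts are no longer integers but formal sums of configurations of vectors in quadratic spaces, and tensoring can destroy information about such a configuration. Proposition~\ref{prop:divide} shows that one can nevertheless divide by the count of a non-negative algebra.

A stochastic matrix is the matrix of structure constants of a non-degenerate non-negative evolution algebra, the evolution algebra of the corresponding Markov chain.

\begin{corollary}\label{cor:Markov}
The evolution algebra of a finite irreducible Markov chain is a zero-divisor if and only if the chain is periodic.
\end{corollary}

We do not classify the zero-divisors among algebras which are not non-negative. By Theorem~\ref{thm:counter}, such a classification must involve more than the balance.

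\section{Blocks}\label{sec:blocks}
This section rewrites a non-degenerate evolution algebra $E$ in a form which does not depend on a natural basis. The facts are known (compare \cite{EL1,BCS}), and we give the short proofs.

\subsection{The block decomposition}\label{sub:blocks}
For a line $\alpha\subset E$, put
\[
V_\alpha:=\{x\in E\mid xE\subseteq\alpha\}\,.
\]
Let $I_E$ be the set of lines $\alpha$ with $V_\alpha\neq 0$. The spaces $V_\alpha$, for $\alpha\in I_E$, are the {\em blocks} of $E$.

\begin{lemma}\label{lem:blocks}
Let $(e_i)$ be any natural basis of $E$.
\begin{itemize}
\item[(i)] The space $V_\alpha$ is spanned by those $e_i$ with $e_i^2\in\alpha$. Hence $E=\bigoplus_{\alpha\in I_E}V_\alpha$.
\item[(ii)] If $E$ is perfect, its natural basis is unique up to reordering and rescaling.
\item[(iii)] The indecomposable direct summands of $E$ are the spans of the connected components of the graph.
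\end{itemize}
\end{lemma}

\begin{proof}
If $x=\sum_i x_ie_i$, then $xE$ is spanned by the $e_i^2$ with $x_i\neq 0$. In particular, non-degeneracy means that $xE=0$ only for $x=0$, so it holds in every natural basis. Item (i) follows. If $E$ is perfect, the blocks are the lines $\bbR e_i$, which gives (ii).

For (iii), let $E=J\oplus J'$ be a decomposition into ideals, and write $e_i=x+x'$ accordingly. Since $e_iE=xE\oplus x'E$ is a line, one of $x,x'$ is zero. So every $e_i$ lies in $J$ or in $J'$, and no arrow joins the two resulting sets of vertices. Conversely, every union of components spans a direct summand.
\end{proof}

Write $x^\alpha$ for the component of $x\in E$ in $V_\alpha$, and choose a non-zero vector $u_\alpha$ on each line $\alpha\in I_E$. By Lemma~\ref{lem:blocks}(i) there are non-degenerate symmetric bilinear forms $q_\alpha$ on $V_\alpha$ such that
\begin{equation}\label{eq:product}
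xy=\sum_{\alpha\in I_E}q_\alpha(x^\alpha,y^\alpha)\,u_\alpha\,.
\end{equation}
The only freedom is to replace $(u_\alpha,q_\alpha)$ by $(\lambda u_\alpha,\lambda^{-1}q_\alpha)$ with $\lambda\in\bbR^\times$.

\subsection{Tensor products}\label{sub:tensor}
Two non-zero pure tensors are proportional if and only if their factors are. Therefore $I_{E\otimes E'}=I_E\times I_{E'}$, and we may take
\[
V_{(\alpha,\alpha')}=V_\alpha\otimes V_{\alpha'}\,,\qquad
q_{(\alpha,\alpha')}=q_\alpha\otimes q_{\alpha'}\,,\qquad
u_{(\alpha,\alpha')}=u_\alpha\otimes u_{\alpha'}\,.
\]

\subsection{Non-negative algebras}\label{sub:positive}
Suppose that the structure constants of $(e_i)$ are non-negative. We then choose each $u_\alpha$ among the $e_i^2$. Every $e_j^2\in\alpha$ is a positive multiple of $u_\alpha$, so $q_\alpha$ is diagonal with positive entries. Consequently all the forms $q_\beta$ are positive definite, and
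\[
q_\beta\big(u_\alpha^\beta,u_{\alpha'}^\beta\big)\geq 0\qquad\text{for all }\alpha,\alpha',\beta\in I_E\,.
\]
Moreover, if there is an arrow $i\to j$ with $e_i\in V_\alpha$ and $e_j\in V_\beta$, then $u_\alpha^\beta\neq 0$.

\section{Patterns, counts, and loops}
Here we prove the two general results on which Theorem~\ref{thm:cancel} rests, namely Propositions~\ref{prop:divide} and~\ref{prop:loop}.

\subsection{Patterns and decorations}
A {\em pattern} $F$ consists of a finite set $|F|$ of vertices and a finite indexed family of {\em edges}. An edge is a tuple $h=(x_1,\ldots,x_m;y)$ of not necessarily distinct vertices, where $m\geq 1$ may depend on $h$. A {\em decoration} of $F$ assigns
\begin{itemize}
\item to each vertex $x$, a pair $\sigma_x\in\bbR^2$;
\item to each edge $h=(x_1,\ldots,x_m;y)$, a real symmetric $m\times m$ matrix $G_h$ and a linear subspace $K_h\subseteq\bbR^m$.
\end{itemize}
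Let $\Omega_F$ be the set of decorations. Two abelian groups act on it.

The first is $\Lambda_F:=(\bbR^\times)^{|F|}$. An element $\lambda$ interchanges the two entries of $\sigma_x$ when $\lambda_x<0$, leaves $\sigma_x$ alone when $\lambda_x>0$, and acts on the data of an edge by
\[
(G_h)_{ij}\mapsto \lambda_{x_i}\lambda_{x_j}\lambda_y^{-1}(G_h)_{ij}\,,\qquad
K_h\mapsto\diag(\lambda_{x_1},\ldots,\lambda_{x_m})^{-1}K_h\,.
\]

The second group is denoted by $P_F$. An element of it consists of a positive number $d_x$ for each vertex and, for each edge, a symmetric matrix $\gamma_h$ with positive entries and a diagonal matrix $t_h$ with positive diagonal. The group law is entrywise multiplication, and the action is
\[
\sigma_x\mapsto d_x\sigma_x\,,\qquad
(G_h)_{ij}\mapsto(\gamma_h)_{ij}(G_h)_{ij}\,,\qquad
K_h\mapsto t_h^{-1}K_h\,.
\]
The two actions commute. Moreover, an element of $\Lambda_F$ with positive entries acts in the same way as an element of $P_F$.

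\begin{lemma}\label{lem:domain}
Let $O$ be a $P_F$-orbit in $\Omega_F/\Lambda_F$, and let $g_1,\ldots,g_s\in P_F$ with $s\geq 1$. Then $g_1+\cdots+g_s$ acts injectively on the free abelian group $\bbZ[O]$.
\end{lemma}

\begin{proof}
First, if $g\in P_F$ and $g^n$ fixes $\omega\in\Omega_F$ for some $n\geq 1$, then $g$ fixes $\omega$. This is clear for the $\sigma_x$ and the $G_h$. It holds for the $K_h$ because a positive diagonal matrix is a polynomial in its $n^{\mathrm{th}}$ power.

Now suppose that $g^n\omega=\lambda\omega$ with $\lambda\in\Lambda_F$. Put $\mu_x:=|\lambda_x|^{1/n}$. Then $g^{2n}\omega=\lambda^2\omega=\mu^{2n}\omega$. Applying the first observation to $g\mu^{-1}$, we get $g\omega=\mu\omega$. Hence, if $S\subseteq P_F$ is the stabilizer of a point of $O$, the abelian group $P_F/S$ is torsion-free, and its group ring is a domain. The module $\bbZ[O]$ is free of rank one over this ring. The image of $g_1+\cdots+g_s$ in the ring is non-zero, since its augmentation is $s$.
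\end{proof}

\subsection{Counts}
Let $E$ be a non-degenerate evolution algebra. Every map $\psi:|F|\to I_E$ defines a decoration $\omega_E(\psi)$, as follows. The pair $\sigma_x$ is the signature of $q_{\psi(x)}$, that is, its numbers of positive and negative squares. For an edge $h=(x_1,\ldots,x_m;y)$, consider the vectors
\begin{equation}\label{eq:vectors}
w_i:=u_{\psi(x_i)}^{\psi(y)}\in V_{\psi(y)}\,,\qquad 1\leq i\leq m\,.
\end{equation}
Then $G_h$ is their Gram matrix with respect to $q_{\psi(y)}$, and $K_h$ is their space of linear relations $\{c\in\bbR^m\mid\sum_i c_iw_i=0\}$. A different choice of the $u_\alpha$ changes $\omega_E(\psi)$ by an element of $\Lambda_F$. Hence the {\em count}
\[
\langle F,E\rangle:=\sum_{\psi:|F|\to I_E}[\omega_E(\psi)]\ \in\ \bbZ[\Omega_F/\Lambda_F]
\]
depends only on the isomorphism class of $E$.

\begin{definition}
Let $D$ be a directed graph. A pattern $F$ {\em lies over $D$} if there is a map $p$ from $|F|$ to the vertices of $D$ such that, for every edge $(x_1,\ldots,x_m;y)$, we have $p(x_1)=\cdots=p(x_m)$ and $p(x_1)\to p(y)$ is an arrow of $D$.
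\end{definition}

\begin{proposition}\label{prop:divide}
Let $A$ be as in Theorem~\ref{thm:cancel}, and let $F$ be a pattern which lies over the graph of $A$. If $B$ and $C$ are non-degenerate evolution algebras with $A\otimes B\simeq A\otimes C$, then $\langle F,B\rangle=\langle F,C\rangle$.
\end{proposition}

\begin{proof}
We express tensoring with $A$ as an operator $T$ on $\bbZ[\Omega_F/\Lambda_F]$, and then prove that $T$ is injective by a triangularity argument. For $A$ we use the choices of \S\ref{sub:positive}.

\smallskip
{\em The operator.} Fix a map $\phi:|F|\to I_A$ and a decoration $\omega$. For an edge $h=(x_1,\ldots,x_m;y)$, let $a_1,\ldots,a_m$ be the vectors \eqref{eq:vectors} attached to $A$ and $\phi$. They lie in a Euclidean space, and their inner products $(a_i,a_j)$ are non-negative. Let $w_i$ be the image of the $i^{\mathrm{th}}$ standard basis vector in $\bbR^m/K_h$. Define a new decoration $T_\phi\omega$ by
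\begin{itemize}
\item multiplying $\sigma_x$ by $\dim V_{\phi(x)}$;
\item multiplying $(G_h)_{ij}$ by $(a_i,a_j)$;
\item replacing $K_h$ by the space $K_h'$ of linear relations among the $a_i\otimes w_i$.
\end{itemize}
The map $T_\phi$ commutes with $\Lambda_F$. By \S\ref{sub:tensor} we have $\omega_{A\otimes E}(\phi,\psi)=T_\phi\,\omega_E(\psi)$ for every $E$ and $\psi$. Therefore
\[
\langle F,A\otimes E\rangle=T\langle F,E\rangle\,,\qquad\text{where}\quad T:=\sum_{\phi:|F|\to I_A}T_\phi\,.
\]

\smallskip
{\em Triangularity.} For each edge, let $n_h$ be the number of indices $i$ with $w_i\neq 0$, let $r_h$ be the codimension of $K_h$, and let $s_h$ be the number of non-zero entries of $G_h$. Put
\[
\kappa(\omega):=\Big(-\sum_h n_h,\ \sum_h r_h,\ -\sum_h s_h\Big)\in\bbZ^3\,,
\]
and order $\bbZ^3$ lexicographically. The function $\kappa$ is invariant under $P_F$ and $\Lambda_F$.

A {\em circuit} is a minimal set of indices for which the $w_i$ are linearly dependent. The space $K_h$ is spanned by the relations supported on circuits. We say that $\phi$ {\em preserves} $\omega$ if the following conditions hold for every edge:
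\begin{itemize}
\item[(a)] $a_i\neq 0$ whenever $w_i\neq 0$;
\item[(b)] $a_i$ and $a_j$ are proportional whenever $i\neq j$ belong to a common circuit;
\item[(c)] $(a_i,a_j)\neq 0$ whenever $(G_h)_{ij}\neq 0$.
\end{itemize}
This property depends only on the $(P_F\times\Lambda_F)$-orbit of $\omega$. Let $g_\phi\in P_F$ be given by
\[
d_x=\dim V_{\phi(x)}\,,\qquad(\gamma_h)_{ij}=(a_i,a_j)\,,\qquad(t_h)_{ii}=\|a_i\|\,,
\]
where any of these numbers which is zero is replaced by $1$. Note that $g_\phi$ does not depend on $\omega$. We claim that
\begin{equation}\label{eq:claim}
T_\phi\omega=g_\phi\omega\ \text{ if $\phi$ preserves $\omega$,}\qquad
\kappa(T_\phi\omega)>\kappa(\omega)\ \text{ otherwise.}
\end{equation}

The operator $T_\phi$ never increases $n_h$ or $s_h$. If (a) fails for some edge, then its $n_h$ decreases, and so $\kappa$ increases. Assume from now on that (a) holds for all edges. For a given edge, choose a linear form $\ell$ which vanishes on none of the non-zero $a_i$. Then $\ell\otimes\mathrm{id}$ maps the span of the $a_i\otimes w_i$ onto the span of the $w_i$. Hence $r_h$ does not decrease.

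Suppose that $r_h$ stays the same, so that $\ell\otimes\mathrm{id}$ is injective on that span. Let $\sum_i c_iw_i=0$ be a relation whose support is a circuit with at least two elements, and put $b_i:=a_i/\ell(a_i)$ on this circuit. By injectivity, $\sum_i c_ib_i\otimes w_i=0$. For $j$ in the circuit this gives $\sum_{i\neq j}c_i(b_i-b_j)\otimes w_i=0$. The $w_i$ in this sum are linearly independent, so $b_i=b_j$, and (b) holds for this edge. Consequently, if (b) fails for some edge, then its $r_h$ increases, and so does $\kappa$.

Assume now that (a) and (b) hold for all edges. Since the inner products $(a_i,a_j)$ are non-negative, the unit vector $a_i/\|a_i\|$ is constant on each circuit with at least two elements. Thus $t_h^{-1}$ carries every relation supported on a circuit into $K_h'$; for circuits with one element this is automatic. So $t_h^{-1}K_h\subseteq K_h'$, and equality holds because $r_h$ does not decrease. If (c) fails for some edge, then its $s_h$ decreases and $\kappa$ increases. If (c) holds for all edges, then $T_\phi\omega=g_\phi\omega$. This proves \eqref{eq:claim}.

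\smallskip
{\em Injectivity.} Since $F$ lies over the graph of $A$, it follows from \S\ref{sub:positive} that there is a map $\phi_0:|F|\to I_A$ for which $a_1=\cdots=a_m\neq 0$ on every edge. This map preserves every decoration.

Let $\xi\in\bbZ[\Omega_F/\Lambda_F]$ be non-zero. Choose a point of its support at which $\kappa$ is minimal, let $O$ be the $P_F$-orbit of this point, and let $\xi_O\neq 0$ be the component of $\xi$ in $\bbZ[O]$. By \eqref{eq:claim}, the component of $T\xi$ in $\bbZ[O]$ equals
\[
\Big(\sum_{\phi\text{ preserves }O}g_\phi\Big)\,\xi_O\,.
\]
The sum contains the term $g_{\phi_0}$, so this component is non-zero by Lemma~\ref{lem:domain}. Hence $T$ is injective, and the proposition follows.
\end{proof}

\subsection{Loops}
A {\em Maltsev operation} on a directed graph is a ternary operation $M$ on its vertices such that $M(x,y,y)=x=M(y,y,x)$, and such that $x\to x'$, $y\to y'$, $z\to z'$ imply $M(x,y,z)\to M(x',y',z')$. The next statement is an elementary relative of the loop lemma of Barto, Kozik and Niven \cite{BKN}. Its first step is the standard rectangularity property of such graphs; see \cite{Kazda}. We need it for infinite graphs, so we give a proof.

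\begin{proposition}\label{prop:loop}
A directed graph, possibly infinite, which has a Maltsev operation and a closed walk of net length one has a loop.
\end{proposition}

\begin{proof}
Write $x\to^a y$ if $y$ can be reached from $x$ by $a$ forward steps. The operation $M$ preserves this relation. Choose a closed walk of net length one with as few steps as possible, and divide it cyclically into maximal runs of forward steps and of backward steps. If there is a single run, the walk is a loop. Otherwise the number of runs is even, and we derive a contradiction.

Suppose that there are at least four runs. Let $a$ be the length of a shortest one. Its two neighbouring runs are distinct and have length at least $a$. So the walk, or its reverse, contains a segment of $3a$ steps through vertices $x,y,z,w$ with $x\to^a y$, $z\to^a y$ and $z\to^a w$. Then $x=M(x,z,z)\to^a M(y,y,w)=w$. This shortens the walk without changing its net length.

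Suppose that there are two runs. They are of the form $x_0\to\cdots\to x_{a+1}$ and $z_0\to\cdots\to z_a$, with $a\geq 1$, $z_0=x_0$ and $z_a=x_{a+1}$. The vertices $M(x_{i+1},z_i,x_i)$, for $0\leq i\leq a$, show that $x_1\to^a x_a$. We also have $x_1\to^{a-1}x_a$. Together these form a closed walk of net length one with $2a-1$ steps, which is again shorter.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}
We begin with two remarks. First, a perfect evolution algebra whose structure constants are all non-zero is simple. Indeed, a non-zero ideal contains some $e_i^2$, hence all the products $e_i^2e_j=m_{ij}e_j^2$, and these span the algebra. Second, replacing each $e_i$ by $\lambda_ie_i$ changes the structure constants by
\begin{equation}\label{eq:rescale}
m_{ij}\longmapsto\lambda_i^2\lambda_j^{-1}m_{ij}\,.
\end{equation}
By Lemma~\ref{lem:blocks}(ii), the structure constants of two isomorphic perfect algebras differ only by \eqref{eq:rescale} and a reordering of the basis.

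\subsection*{Item (i)}
Let $\beta$ be a non-degenerate symmetric bilinear form on a finite-dimensional $\bbF_2$-vector space $W$. Define a real evolution algebra $E_\beta$, with natural basis $(e_x)_{x\in W}$, by
\[
e_x^2=\sum_{y\in W}(-1)^{\beta(x,y)}e_y\,.
\]
The rows of its structure matrix are distinct characters of $W$, so $E_\beta$ is perfect and simple. In every natural basis its graph is complete, with loops, and so has balance one. Isometric forms give isomorphic algebras, and
\[
E_\beta\otimes E_{\beta'}\simeq E_{\beta\perp\beta'}\,.
\]
The algebra $H$ is $E_{\beta_0}$, where $\beta_0(x,y)=xy$ on $\bbF_2$. Put $B:=E_{\beta_1}$ and $C:=E_{\beta_2}$, where
\[
\beta_1(x,y)=x_1y_2+x_2y_1\,,\qquad\beta_2(x,y)=x_1y_1+x_2y_2\qquad\text{on }\bbF_2^2\,.
\]
The vectors $(1,1,0)$, $(1,0,1)$, $(1,1,1)$ form an orthonormal basis for $\beta_0\perp\beta_1$. Hence $\beta_0\perp\beta_1\simeq\beta_0\perp\beta_2$, and $H\otimes B\simeq H\otimes C$.

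It remains to distinguish $B$ from $C$. The ratios
\[
\frac{m_{xx}m_{yy}}{m_{xy}m_{yx}}=(-1)^{\beta(x,x)+\beta(y,y)}
\]
are invariant under \eqref{eq:rescale}. For $B$ they are all equal to $1$. For $C$ the ratio is $-1$ at $x=(0,0)$, $y=(1,0)$. Hence $B\not\simeq C$.

\subsection*{Item (ii)}
In $N$, put $u:=e_1-e_2$ and $v:=e_1+e_2$. Then $u^2=v^2=0$ and $uv=2u$. In any natural basis of $N$, both squares are non-zero multiples of $u$. Since $u^2=0$, the vector $u$ is proportional to neither basis vector. So the graph is complete, with loops. Hence $N$ is indecomposable and of balance one.

Let $B$ and $C$ have natural bases $(b_1,b_2)$ and $(c_1,c_2)$, with structure matrices
\[
\begin{pmatrix}2&1\\1&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&1\\2&4\end{pmatrix}.
\]
Both algebras are perfect and simple. The second matrix is obtained from the first by multiplying its $i^{\mathrm{th}}$ row by $\mu_i$, where $(\mu_1,\mu_2)=(1,2)$. Up to commutativity, the only non-zero products among the basis vectors $u\otimes b_i$, $v\otimes b_i$ of $N\otimes B$ are
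\[
(u\otimes b_i)(v\otimes b_i)=2u\otimes b_i^2\,,
\]
and similarly for $N\otimes C$. Therefore
\[
u\otimes b_i\mapsto u\otimes c_i\,,\qquad v\otimes b_i\mapsto\mu_i^{-1}\,v\otimes c_i
\]
defines an isomorphism $N\otimes B\simeq N\otimes C$. On the other hand, the unordered pair $\{m_{12}m_{22}/m_{11}^2,\ m_{21}m_{11}/m_{22}^2\}$ is invariant under \eqref{eq:rescale} and reordering. It equals $\{\frac12,\frac12\}$ for $B$ and $\{1,\frac14\}$ for $C$. Hence $B\not\simeq C$. \qed

\section{Proof of Theorem~\ref{thm:cancel}}
\subsection*{All the balances are greater than one}
Let $Z_n$ be the evolution algebra with natural basis $(z_s)_{s\in\bbZ/n}$ and $z_s^2=z_{s+1}$. If $m$ and $n$ are coprime, then $Z_m\otimes Z_n\simeq Z_{mn}$.

Let $A'$ be an indecomposable summand of $A$, and let $p$ be a prime dividing its balance. The net length of a walk from a fixed vertex to $i$ is well defined modulo $p$. Call it $\deg(i)$. It increases by one along each arrow. For each $c\in\bbZ/p$, the vectors $e_i\otimes z_{\deg(i)+c}$ therefore span an ideal of $A'\otimes Z_p$ isomorphic to $A'$. Hence
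\begin{equation}\label{eq:cycle}
A'\otimes Z_p\simeq(A')^{\oplus p}\,.
\end{equation}

Choose such a prime for each summand, and let $n$ be the product of the distinct primes chosen. Let $B$, resp.\ $C$, be the direct sum of the algebras $Z_d^{\oplus n/d}$ over the divisors $d$ of $n$ with an even, resp.\ odd, number of prime factors. Both algebras are perfect, and exactly one of their graphs has a component with $n$ vertices. So $B\not\simeq C$. For $A'$ and $p$ as above, pair each divisor $d$ of $n/p$ with $pd$. By \eqref{eq:cycle},
\[
A'\otimes Z_{pd}^{\oplus n/(pd)}\simeq A'\otimes Z_d^{\oplus n/d}\,.
\]
Thus $A'\otimes B\simeq A'\otimes C$ for every summand $A'$, and $A$ is a zero-divisor.

\subsection*{Some balance is equal to one}
The graph of $A$ now contains a closed walk of net length one. Let $D$ be the finite directed graph formed by the vertices and arrows of this walk. Let $B$ and $C$ be non-degenerate evolution algebras with $A\otimes B\simeq A\otimes C$. We must show that $B\simeq C$. By \S\ref{sub:tensor}, the sets $I_B$ and $I_C$ have the same cardinality $m$, and we may assume that $m\geq 1$. We will construct a directed graph $\mathcal T$ whose loops give isomorphisms $B\simeq C$, map $D$ into it, and apply Proposition~\ref{prop:loop}.

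For $E=B,C$, define
\[
Q_E:E\times E\to\bbR^{I_E}\,,\quad(x,y)\mapsto\big(q_\alpha(x^\alpha,y^\alpha)\big)_\alpha\,,
\]
and let $\iota_E:\bbR^{I_E}\to E$ send the standard basis vector $\delta_\alpha$ to $u_\alpha$. By \eqref{eq:product}, the multiplication of $E$ is $\iota_E\circ Q_E$. The vertices of $\mathcal T$ are the linear isomorphisms $\bbR^{I_B}\to\bbR^{I_C}$. There is an arrow $\tau\to\tau'$ if some linear isomorphism $g:B\to C$ satisfies
\begin{equation}\label{eq:arrow}
g\circ\iota_B=\iota_C\circ\tau\qquad\text{and}\qquad Q_C(gx,gy)=\tau'Q_B(x,y)\quad\text{for all }x,y\in B\,.
\end{equation}
If $g_k$ realizes an arrow $\tau_k\to\tau_k'$ for $k=1,2,3$, then $g_1g_2^{-1}g_3$ realizes an arrow $\tau_1\tau_2^{-1}\tau_3\to\tau_1'(\tau_2')^{-1}\tau_3'$. So $M(\tau_1,\tau_2,\tau_3):=\tau_1\tau_2^{-1}\tau_3$ is a Maltsev operation on $\mathcal T$. If $g$ realizes a loop $\tau\to\tau$, then
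\[
g(xy)=g\,\iota_BQ_B(x,y)=\iota_C\,\tau\,Q_B(x,y)=\iota_CQ_C(gx,gy)=g(x)g(y)\,,
\]
so that $g$ is an isomorphism of algebras. By Proposition~\ref{prop:loop}, it is therefore enough to construct a map of directed graphs $D\to\mathcal T$.

Write $I_B=\{\alpha_1,\ldots,\alpha_m\}$. Let $F$ be the pattern whose vertices are the pairs $(v,\alpha)$, with $v$ a vertex of $D$ and $\alpha\in I_B$, and which has an edge
\[
\big((v,\alpha_1),\ldots,(v,\alpha_m);\,(v',\beta)\big)
\]
for each arrow $v\to v'$ of $D$ and each $\beta\in I_B$. We call the sets $\{v\}\times I_B$ the {\em fibers}. Let $\theta$ be a partition of $|F|$ each of whose parts is contained in a fiber. Identifying the vertices in each part, and keeping the same indexing set of edges, we obtain a pattern $F/\theta$. It lies over $D$, hence over the graph of $A$. By Proposition~\ref{prop:divide},
\[
\langle F/\theta,B\rangle=\langle F/\theta,C\rangle\,.
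\]
Decorations of $F/\theta$ pull back to decorations of $F$, and this induces a map from $\Omega_{F/\theta}/\Lambda_{F/\theta}$ to $\Omega_F/\Lambda_F$. It sends $\langle F/\theta,E\rangle$ to the sum of the $[\omega_E(\psi)]$ over those maps $\psi:|F|\to I_E$ which are constant on the parts of $\theta$. M\"obius inversion in the lattice of all such partitions $\theta$ now gives
\begin{equation}\label{eq:injective}
\sum_{\psi:|F|\to I_B}[\omega_B(\psi)]\ =\sum_{\psi:|F|\to I_C}[\omega_C(\psi)]\,,
\end{equation}
where both sums are restricted to the maps which are injective on every fiber.

The projection $\mathrm{pr}:(v,\alpha)\mapsto\alpha$ occurs on the left of \eqref{eq:injective}. Hence there are a map $\psi:|F|\to I_C$, bijective on every fiber, and an element $\lambda\in\Lambda_F$ such that
\begin{equation}\label{eq:match}
\omega_B(\mathrm{pr})=\lambda\,\omega_C(\psi)\,.
\end{equation}
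For each vertex $v$ of $D$, define a vertex $\tau_v$ of $\mathcal T$ by
\[
\tau_v(\delta_\alpha):=\lambda_{(v,\alpha)}\,\delta_{\psi(v,\alpha)}\,.
\]

Let $v\to v'$ be an arrow of $D$. Take $\beta\in I_B$, and put $\beta':=\psi(v',\beta)$. By \eqref{eq:match}, the non-degenerate quadratic spaces
\[
(V_\beta,\ q_\beta)\qquad\text{and}\qquad\big(V_{\beta'},\ \lambda_{(v',\beta)}^{-1}\,q_{\beta'}\big)
\]
have the same signature. Also by \eqref{eq:match}, the two families of vectors
\[
\big(u_\alpha^\beta\big)_{\alpha\in I_B}\qquad\text{and}\qquad\big(\lambda_{(v,\alpha)}\,u_{\psi(v,\alpha)}^{\beta'}\big)_{\alpha\in I_B}
\]
in these spaces have the same linear relations and the same Gram matrix. They therefore define a bijective isometry between their spans. Witt's extension theorem \cite[Thm.~3.9]{Artin} states that a bijective isometry between subspaces, degenerate or not, of two isometric non-degenerate quadratic spaces extends to an isometry of the whole spaces. Let $g_\beta:V_\beta\to V_{\beta'}$ be such an extension.

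Since $\beta\mapsto\beta'$ is a bijection $I_B\to I_C$, the direct sum $g:=\bigoplus_\beta g_\beta$ is a linear isomorphism $B\to C$. By construction,
\[
g(u_\alpha)=\lambda_{(v,\alpha)}\,u_{\psi(v,\alpha)}\qquad\text{and}\qquad
q_{\beta'}(g_\beta x,g_\beta y)=\lambda_{(v',\beta)}\,q_\beta(x,y)
\]
for all $\alpha,\beta\in I_B$ and $x,y\in V_\beta$. These are the identities \eqref{eq:arrow} with $\tau=\tau_v$ and $\tau'=\tau_{v'}$. Thus $v\mapsto\tau_v$ is a map of directed graphs $D\to\mathcal T$, and we conclude that $B\simeq C$. \qed

\section{Proof of Corollary~\ref{cor:Markov}}
The graph of an irreducible chain is strongly connected, so its evolution algebra is indecomposable. By Theorem~\ref{thm:cancel}, it is enough to check that the balance $b$ equals the period $d$. The period is the greatest common divisor of the lengths of the directed closed walks, so $b$ divides $d$. Conversely, each backward step of a closed walk can be replaced by a directed path with the same endpoints. Together with the arrow in question this path forms a directed closed walk, so its length is congruent to $-1$ modulo $d$. Hence the net length of every closed walk is divisible by $d$, and $d$ divides $b$. \qed

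\end{document}
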